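# A short proof of the uniqueness theorem for Chevalley supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fioresi and Gavarini showed that an affine algebraic supergroup with split reductive even part and a compatible Lie superalgebra of classical type is a Chevalley supergroup. We give a short direct proof. We write down the graph of the isomorphism and check that it is a subgroup. No structure theorem for supergroups is used, and characteristic 3 is allowed. We also examine a torus condition that is tacit in the original argument. It is automatic except for types $A(m,n)$, $m\ne n$, and $C(n)$ in positive characteristic, and in those cases the theorem is false without it.

## 1. The theorem

### 1.1. Setting

Throughout, $k$ is a field of characteristic $\neq 2$, and $A$ denotes a commutative $k$-superalgebra. A *supergroup* is an affine algebraic supergroup scheme over $k$. The even subgroup of a supergroup $K$ is given by $K_0(A)=K(A_0)$. For an abelian group $M$ we put $M_k=k\otimes_{\mathbb Z}M$.

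We follow the definitions of [FG]. Let $\mathfrak g$ be a complex simple Lie superalgebra of classical type, with $a\in\mathbb Z$ in type $D(2,1;a)$. Fix a Cartan subalgebra $\mathfrak h\subset\mathfrak g_0$ and a Chevalley basis. This basis consists of

- a $\mathbb Z$-basis of a lattice $\mathfrak h_{\mathbb Z}\subset\mathfrak h$ containing the coroots;
- even root vectors $X_\alpha$, for $\alpha\in\Delta_0$;
- odd root vectors $Y_1,\dots,Y_N$, of weights $\gamma_1,\dots,\gamma_N$.

The $\gamma_i$ may be repeated or zero, so $A(1,1)$, $P(3)$ and $Q(n)$ are included. For $S=\{i_1<\dots<i_r\}$ write $Y_S=Y_{i_1}\cdots Y_{i_r}$.

The Kostant ring $U_{\mathbb Z}(\mathfrak g_0)$ is generated by the $X_\alpha^n/n!$ and the binomial coefficients in the basis of $\mathfrak h_{\mathbb Z}$. Adjoining the $Y_i$ gives $U_{\mathbb Z}(\mathfrak g)$. A finite-dimensional complex module over $\mathfrak g_0$ or $\mathfrak g$ is *rational* if $\mathfrak h_{\mathbb Z}$ acts diagonally with integer eigenvalues. A lattice in it is *admissible* if it is stable under the corresponding Kostant ring.

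Let $V$ be a faithful rational $\mathfrak g$-module with an admissible lattice $M$. Let $G_{V,0}\subset GL(M_k)_0$ be the ordinary Chevalley group of the $\mathfrak g_0$-module $V$. The **Chevalley supergroup** $G_V$ is the functor
$$G_V(A)=\big\langle\, G_{V,0}(A),\ 1+\theta Y_i\ :\ \theta\in A_1,\ 1\le i\le N\,\big\rangle\subset GL(M_k)(A).$$

Now fix a faithful rational $\mathfrak g_0$-module $\widetilde V$ with an admissible lattice $\widetilde M$. Let $\Lambda\subset\mathfrak h^*$ be the lattice generated by its weights, and let $\Lambda^\vee\subset\mathfrak h$ be the dual lattice. Put
$$L_0=\Lambda^\vee\oplus\bigoplus_{\alpha\in\Delta_0}\mathbb ZX_\alpha,\qquad L_1=\bigoplus_i\mathbb ZY_i,\qquad L=L_0\oplus L_1 .$$
Here $L_0$ is the stabilizer of $\widetilde M$, so $L$ is the lattice prescribed by the consistency condition of [FG, §3.1]. As there, $L$ is required to be closed under the bracket, so that the $k$-form $L_k$ is defined. In particular $\gamma_i(\Lambda^\vee)\subset\mathbb Z$, that is, $\gamma_i\in\Lambda$.

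We use three background facts. None of them concerns supergroups.

**(R) Root strings.** We have $|\gamma_i(\alpha^\vee)|\le2$ for all $i$ and all $\alpha\in\Delta_0$. Hence $\gamma_j-\gamma_i\ne n\alpha$ for $n\ge3$. This is read off Kac's list [Ka]. Up to duality, the only constituents of $\mathfrak g_1$ under a simple ideal of $\mathfrak g_0$ are natural modules of classical algebras, the spin module of $\mathfrak{so}_7$, the 7-dimensional module of $G_2$, and the symmetric square, exterior square and adjoint module of $\mathfrak{sl}_n$.

**(K) The Kostant basis** [FG1, Chs. 4 and 6]. We have $U_{\mathbb Z}(\mathfrak g)=\bigoplus_S Y_S\,U_{\mathbb Z}(\mathfrak g_0)$.

**(C) Ordinary Chevalley groups** [St], [Ja, II.1]. There is a split connected reductive $k$-group $H_\Lambda$ with Lie algebra $(L_0)_k$, generated by a maximal torus $T$ with character group $\Lambda$ and by root subgroups $x_\alpha(t)$ with tangent vectors $X_\alpha$.

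Let $M$ be an admissible lattice in a rational $\mathfrak g_0$-module with weights in $\Lambda$. Then $M$ is $L_0$-stable, and $H_\Lambda$ acts on $M_k$, with $T$ acting by the weights and $x_\alpha(t)$ by $\sum_n t^nX_\alpha^n/n!$. The differential is the given action of $(L_0)_k$. If the weights generate $\Lambda$, this representation is a closed embedding, and its image is the Chevalley group of the module.

### 1.2. Statement

Consider the following conditions on a supergroup $G$.

- **(a)** $G_0=H_\Lambda$, the Chevalley group of $\widetilde V$.
- **(b)** $\operatorname{Lie}G=L_k$, extending the identification $\operatorname{Lie}G_0=(L_0)_k$.
- **(c)** The odd root vectors are root vectors for $T$: it acts on $Y_i\in\operatorname{Lie}G$ by the character $\gamma_i$.

Every Chevalley supergroup satisfies these conditions for its own weight lattice [FG1, Ch. 5]. The uniqueness theorem is the converse.

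**Theorem A.** *If $G$ satisfies (a), (b) and (c), then $G\cong G_V$, where $V=U(\mathfrak g)\otimes_{U(\mathfrak g_0)}\widetilde V$.*

Conditions (a) and (b) are the standing hypotheses of [FG, Theorem 3.10], which also assumes $\operatorname{char}k\ne3$. Condition (c) is not listed there. It is, however, contained in the identification $\operatorname{Dist}(G)=k\otimes U_{\mathbb Z}(\mathfrak g)$ used in that proof [FG, Remark 2.3]. The next result settles its status.

**Theorem B.**

1. *If $\operatorname{char}k=0$, or if $\mathfrak g_0$ is semisimple, then (a) and (b) imply (c).*
2. *In each remaining case, namely $\operatorname{char}k>0$ and $\mathfrak g=A(m,n)$ with $m\ne n$ or $\mathfrak g=C(n)$, there is a supergroup that satisfies (a) and (b) for a suitable $\widetilde V$ and is not a Chevalley supergroup.*

So if the hypotheses of [FG] are read as including (c), their theorem is Theorem A. If they are read as (a) and (b) alone, Theorems A and B(1) prove it for every pair $(\mathfrak g,k)$ for which it is true.

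### 1.3. Earlier proofs, and what is new

The proof in [FG] embeds $G$ in some $GL_{m|n}$ and obtains a $G$-module by two inductions, one for algebraic groups and one for distribution algebras. It then uses the representability and closedness of $G_V$, Masuoka's splitting theorem [M1], smoothness, and a comparison of completed local rings.

The shortest alternative I know goes through the equivalence between supergroups and Harish-Chandra pairs. This is due to Carmeli and Fioresi [CF] in characteristic zero and to Masuoka [M2] in characteristic $\neq2$. It was extended and reproved by Gavarini [Ga] and by Masuoka and Shibata [MS1, MS2], with [MS2] giving a simplified treatment. Fioresi and Shu [FS] deduce a uniqueness theorem in characteristic zero from it.

That equivalence contains the difficulty of the problem. The cited proofs construct a supergroup from an abstract pair, by Hopf duality or by building groups of points and proving representability. They then identify the result with the given supergroup, using a splitting theorem that is either quoted or proved along the way.

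The proof below occupies §§2–3. It needs no such construction, and none of the tools just listed for [FG]. Everything takes place inside the existing supergroup $G\times GL(M_k)$, and rests on two observations.

- For the parity involution $\sigma$, the map $g\mapsto\sigma(g)^{-1}g$ removes the even factor of $g$. This gives both generators and odd coordinates in a few lines.
- The ideal of the set of ordered products $h\prod_i(1+\theta_iY_i)$ is stable under the vector fields $Y_i$. So this set is a group, and no commutator calculations in the group are needed.

What is new is this proof, together with Theorem B. The statements in §2 are known consequences of the equivalence above.

Several ingredients are borrowed. The ordered products come from [FG1, Ga], and the module $V$ from [FG]. Describing a function by its invariant derivatives along the even subgroup is Koszul's idea [Ko]. The map $g\mapsto\sigma(g)^{-1}g$ is Cartan's, from symmetric spaces, and obtaining a homomorphism from its graph is classical Lie theory. For $\mathfrak{sl}(2|1)$, the examples in Theorem B(2) belong to Zubkov's family $\mathbb H(t)$ of supergroups with even part $GL_2$ [Z].

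## 2. Subgroups from ordered products

Let $K$ be any supergroup, with Lie superalgebra $\mathfrak k$. We need only the two usual descriptions of $\mathfrak k$; see [CCF, Ch. 11].

*Infinitesimal points.* If $I\subset A$ is a graded ideal with $I^2=0$, the kernel of $K(A)\to K(A/I)$ is naturally the additive group $(I_0\otimes\mathfrak k_0)\oplus(I_1\otimes\mathfrak k_1)$. We write its elements as $1+x$. For $h\in K_0(A)$ we have $h(1+x)h^{-1}=1+\operatorname{Ad}(h)x$. Taking $I=\theta A$ defines $1+\theta Y\in K(A)$ for $\theta\in A_1$ and $Y\in\mathfrak k_1$.

*Left-invariant vector fields.* These make $\mathcal O(K)$ a $U(\mathfrak k)$-module, and
$$f\big(g(1+\theta Y)\big)=f(g)+\theta\,(Yf)(g).\tag{1}$$
If $H\subset K_0$ is a closed subgroup, the vector fields from $\operatorname{Lie}H$ preserve the ideal of $H$.

In this section $Y_1,\dots,Y_N$ denote elements of $\mathfrak k_1$. For $\boldsymbol\theta=(\theta_1,\dots,\theta_N)\in A_1^N$ put
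$$e(\boldsymbol\theta)=(1+\theta_1Y_1)\cdots(1+\theta_NY_N).$$

The automorphism $a_0+a_1\mapsto a_0-a_1$ of $A$ induces an involution $\sigma$ of the group $K(A)$, natural in $A$. Its fixed group is $K_0(A)$, and $\sigma(e(\boldsymbol\theta))=e(-\boldsymbol\theta)$. Define a morphism of superschemes $c:K\to K$ by
$$c(g)=\sigma(g)^{-1}g .$$
Then $\sigma(c(g))=c(g)^{-1}$, and $c(hg)=c(g)$ for $h\in K_0(A)$.

**Lemma 1.** *If $Y_1,\dots,Y_N$ is a basis of $\mathfrak k_1$, then $K(A)$ is generated by $K_0(A)$ and the elements $1+\theta Y_i$, $\theta\in A_1$.*

*Proof.* Let $g\in K(A)$. Choose finitely many homogeneous generators of $\mathcal O(K)$, and let $I\subset A$ be the ideal generated by the values at $g$ of the odd ones. Then $I$ is nilpotent and $c(g)\equiv1\pmod I$.

Modulo $I^2$, write $c(g)\equiv1+x$. Since $\sigma$ inverts $c(g)$, we have $\sigma(x)=-x$. Hence $x\equiv2\sum_i\theta_iY_i$ for some $\theta_i\in I_1$. For $g'=g\,e(\boldsymbol\theta)^{-1}$ we get
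$$c(g')=e(-\boldsymbol\theta)\,c(g)\,e(\boldsymbol\theta)^{-1}\equiv(1-\tfrac x2)(1+x)(1-\tfrac x2)=1\pmod{I^2}.$$
Repeat with $(g',I^2)$ in place of $(g,I)$. After finitely many steps we reach an element with $c=1$, that is, an element of $K_0(A)$. ∎

**Proposition 2.** *Let $H\subset K_0$ be a closed subgroup. Let $\mathfrak l\subset\mathfrak k$ be an $\operatorname{Ad}H$-stable Lie subsuperalgebra with $\mathfrak l_0=\operatorname{Lie}H$, and let $Y_1,\dots,Y_N$ be a basis of $\mathfrak l_1$. Then*
$$m:H\times\mathbb A^{0|N}\to K,\qquad(h,\boldsymbol\theta)\mapsto h\,e(\boldsymbol\theta),$$
*is a closed embedding. Its image $\Gamma(A)$ is the subgroup of $K(A)$ generated by $H(A)$ and the elements $1+\theta Y_i$.*

*Proof. The map is a closed embedding.* Let $R=\mathcal O(H)[\theta_1,\dots,\theta_N]$, with odd variables $\theta_i$. Let $\mathfrak n=(\theta_1,\dots,\theta_N)$, and let $R'$ be the image of $m^*:\mathcal O(K)\to R$. Since $H$ is closed in $K$, we have $R'+\mathfrak n=R$. Moreover,
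$$c\big(h\,e(\boldsymbol\theta)\big)=e(-\boldsymbol\theta)^{-1}e(\boldsymbol\theta)\equiv1+2\sum_i\theta_iY_i\pmod{\mathfrak n^2}.$$
Choose odd functions $f_j\in\mathcal O(K)$ with $(Y_if_j)(1)=\delta_{ij}$. Then $m^*(f_j\circ c)\equiv2\theta_j\pmod{\mathfrak n^2}$. Taking products gives $\mathfrak n^r\subset R'+\mathfrak n^{r+1}$ for all $r\ge0$. As $\mathfrak n^{N+1}=0$, we conclude that $R'=R$.

*The image is a group.* By the first part, $\Gamma(A)$ is the zero set of $J=\ker m^*$. Repeated use of (1) gives
$$f\big(h\,e(\boldsymbol\theta)\big)=\sum_S\pm\,\theta_S\,(Y_Sf)(h),\qquad\theta_S=\prod_{i\in S}\theta_i .$$
So $f\in J$ if and only if every $Y_Sf$ vanishes on $H$. Now $\mathfrak l_0$ preserves the ideal of $H$, and $U(\mathfrak l)=\sum_SU(\mathfrak l_0)Y_S$ by reordering monomials. Therefore
$$J=\{f\in\mathcal O(K):\ (uf)|_H=0\ \text{ for all }u\in U(\mathfrak l)\}.$$
This description shows that $Y_iJ\subset J$. By (1), $\Gamma(A)$ is stable under right multiplication by the group $E$ generated by all the $1+\theta Y_i$. Hence $\Gamma(A)=H(A)E$.

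Finally, $H(A)$ normalizes $E$. Indeed, if $\operatorname{Ad}(h)Y_i=\sum_ja_jY_j$, then
$$h(1+\theta Y_i)h^{-1}=\prod_j(1+\theta a_jY_j).$$
So $H(A)E$ is a group. ∎

**Corollary 3.** *Let $G$ and $K$ be supergroups, and let $\varphi:G_0\to K_0$ be a closed embedding of groups. Let $\psi:\operatorname{Lie}G\to\operatorname{Lie}K$ be an injective homomorphism that extends $d\varphi$ and satisfies $\psi\circ\operatorname{Ad}(h)=\operatorname{Ad}(\varphi(h))\circ\psi$ for all points $h$ of $G_0$. Let $Y_1,\dots,Y_N$ be a basis of $(\operatorname{Lie}G)_1$. Then $G$ is isomorphic to the subgroup functor*
$$A\mapsto\big\langle\varphi(G_0(A)),\ 1+\theta\,\psi(Y_i)\ :\ \theta\in A_1,\ 1\le i\le N\big\rangle\subset K(A).$$

*Proof.* Apply Proposition 2 to the graphs of $\varphi$ and $\psi$ in $G\times K$. It shows that the pairs
$$\Big(h\prod_i(1+\theta_iY_i),\ \ \varphi(h)\prod_i\big(1+\theta_i\psi(Y_i)\big)\Big),\qquad h\in G_0(A),\ \boldsymbol\theta\in A_1^N,$$
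form a subgroup of $G(A)\times K(A)$.

As $(h,\boldsymbol\theta)$ varies, the first entry runs exactly once through $G(A)$, by Lemma 1 and Proposition 2 applied in $G$. The second entry runs exactly once through the stated subgroup of $K(A)$, by Proposition 2 applied in $K$. So these pairs form the graph of a group isomorphism, natural in $A$. ∎

## 3. Proof of Theorem A

**The module.** Regard $\widetilde V$ as purely even and put
$$V=U(\mathfrak g)\otimes_{U(\mathfrak g_0)}\widetilde V=\bigoplus_SY_S\otimes\widetilde V,\qquad M=\bigoplus_SY_S\otimes\widetilde M .$$
The weights of $V$ are the sums $\mu+\sum_{i\in S}\gamma_i$, with $\mu$ a weight of $\widetilde V$. They generate exactly $\Lambda$, so $V$ is rational. It is faithful because $\mathfrak g$ is simple and acts nontrivially. The lattice $M$ is admissible by (K).

By (a) and (C) we have a closed embedding $\varphi:G_0\to GL(M_k)_0$ with image $G_{V,0}$. By (b), the action of $L$ on $M$ gives a homomorphism $\psi:\operatorname{Lie}G\to\mathfrak{gl}(M_k)$ extending $d\varphi$. It is injective on the even part because $\varphi$ is a closed embedding. It is injective on the odd part because $\psi(Y_i)(1\otimes v)=Y_i\otimes v$ for $v\in\widetilde M_k$.

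**Equivariance.** We check that $\psi\circ\operatorname{Ad}(h)=\operatorname{Ad}(\varphi(h))\circ\psi$. On the even part this holds because $\psi=d\varphi$ there. On the odd part, since $G_0$ is smooth, it suffices to check the generators of $G_0(\bar k)$.

For $h\in T$, both sides send $Y_i$ to $\gamma_i(h)\psi(Y_i)$, by (c).

For $h=x_\alpha(t)$, we claim that both sides send $Y_i$ to the image under $\psi$ of
$$Y_i+t[X_\alpha,Y_i]+\tfrac12t^2[X_\alpha,[X_\alpha,Y_i]].\tag{2}$$
For the right side, use the identity $e^{tX_\alpha}Y_ie^{-tX_\alpha}=e^{t\operatorname{ad}X_\alpha}Y_i$ on $V$. By (R) the series stops at degree 2. It is thus an identity in $\operatorname{End}(M)\otimes\mathbb Z[\frac12,t]$, which we specialize to $\bar k$.

For the left side, write $\operatorname{Ad}(x_\alpha(t))=\sum_nt^nD_n$ on $(\operatorname{Lie}G)_1$. Then $D_0=1$ and $D_1=\operatorname{ad}X_\alpha$. The relation $x_\alpha(s+t)=x_\alpha(s)x_\alpha(t)$ gives $2D_2=D_1^2$. Conjugating by $T$ shows that $D_n$ shifts $T$-weights by $n\alpha$, so $D_n=0$ for $n\ge3$, by (c) and (R). This proves the claim.

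**Conclusion.** By Corollary 3, $G$ is isomorphic to the subgroup functor of $GL(M_k)$ generated by $G_{V,0}$ and the $1+\theta\,\psi(Y_i)$. By definition, this is $G_V$. ∎

## 4. The torus condition: proof of Theorem B

This section is not needed for Theorem A. Coroots are normalized as in [FG1, FG2]. In types $A$ and $C$ the lattice $\mathfrak h_{\mathbb Z}$ is spanned by the coroots, and in type $A$ the isotropic coroots are the images of the matrices $\pm(E_{ii}+E_{jj})$. Write $H=H_\Lambda$.

### Proof of (1)

We may assume $k=\bar k$. By (K), $L_1=\mathfrak g_1\cap U_{\mathbb Z}(\mathfrak g)$, so $L_1$ is an admissible lattice in the $\mathfrak g_0$-module $\mathfrak g_1$. Thus (C) gives a representation $\rho$ of $H$ on $(L_1)_k$ in which $Y_i$ has weight $\gamma_i$. We show that $\rho$ equals the representation $\operatorname{Ad}$ coming from $G$. Both have differential $\operatorname{ad}$, which settles characteristic zero.

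Now let $\mathfrak g_0$ be semisimple, and put $\tau(h)=\rho(h)^{-1}\operatorname{Ad}(h)$. For $Z\in\operatorname{Lie}H$, both $\rho(h)$ and $\operatorname{Ad}(h)$ conjugate $\operatorname{ad}Z$ to $\operatorname{ad}(\operatorname{Ad}_H(h)Z)$. So $\tau(h)$ commutes with every $\operatorname{ad}Z$.

By (R), $\rho(x_\alpha(t))$ is the polynomial (2) in $\operatorname{ad}X_\alpha$. The $x_\alpha(t)$ generate the semisimple group $H$, so $\tau(h)$ commutes with $\rho(H)$. It follows that $\tau$ is a representation of $H$ and that it preserves each weight space of $\rho$.

These weight spaces are too small to carry a nontrivial representation of $H$.

- Outside types $A(1,1)$, $P(3)$ and $Q(n)$ they have dimension 1, and $H$ has no nontrivial character.
- For $P(3)$ they have dimension at most 2, and $H$ has type $A_3$. For $Q(n)$ they have dimension at most $n$, and $H$ has type $A_n$. A nontrivial representation in type $A_n$ has a nonzero weight, whose Weyl orbit has at least $n+1$ elements.
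- For $A(1,1)$ they have dimension 2. Here $\mathfrak h_{\mathbb Z}$ contains the image of $E_{11}+E_{33}$, which is half the sum of the two positive even coroots. Hence $H=(SL_2\times SL_2)/\langle(-1,-1)\rangle$. By Steinberg's tensor product theorem [Ja, II.3.17], a nontrivial 2-dimensional representation of $SL_2\times SL_2$ is the natural representation of one factor or a Frobenius twist of it. The element $(-1,-1)$ acts on it by $-1$, so it does not descend to $H$.

Thus $\tau=1$, and (c) holds. ∎

### An example for (2)

Let $\operatorname{char}k=p>0$. Then $g\mapsto g_{33}^{\,p}$ is a character of $GL(2|1)$ with zero differential. So
$$G=\{g\in GL(2|1):\ \operatorname{Ber}g=g_{33}^{\,2p}\}$$
has Lie superalgebra $\mathfrak{sl}(2|1)$. The map
$$\operatorname{diag}(a,\det a)\mapsto\operatorname{diag}\big((\det a)^pa,\ \det a\big),\qquad a\in GL_2,$$
is an isomorphism $SL(2|1)_0\to G_0$ whose differential is the identity. Thus (a) and (b) hold.

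The centre of $G$ contains the scalars $\mu_{2p-1}$. But the Cartan matrix $\left(\begin{smallmatrix}2&-1\\-1&0\end{smallmatrix}\right)$ is unimodular, so the roots of $\mathfrak{sl}(2|1)$ generate the dual of $\mathfrak h_{\mathbb Z}$. Every Chevalley supergroup of this type therefore has trivial centre.

### Proof of (2)

Take $\widetilde V=\mathfrak g$, so that $\Lambda$ is generated by the even and odd roots. Let $G'$ be a Chevalley supergroup with this weight lattice. It satisfies (a), (b) and (c).

In the types under consideration, a central element of $\mathfrak g_0$ acts on $\mathfrak g_1$ with eigenvalues $\pm1$, each of multiplicity $d=N/2$. It lies in $\Lambda^\vee$, so it defines a central cocharacter $z:\mathbb G_m\to H$. Let $\chi$ be the determinant of $H$ on the subspace of $(\operatorname{Lie}G')_1$ where $z$ has weight 1. Then $\chi(z(t))=t^d$.

Extend $\chi$ to an even function $f$ on $G'$. For $g,g'\in G'(A)$, the difference $f(gg')-f(g)f(g')$ lies in $A_1^2$. It is a sum of commuting elements of square zero, so its $p$-th power vanishes. Hence, for every positive multiple $q$ of $p$, the function $f^q$ is a character of $G'$ with zero differential. Put
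$$G=\{(g,t)\in G'\times\mathbb G_m:\ f(g)^q=t^{1+qd}\}.$$
Then $\operatorname{Lie}G=\operatorname{Lie}G'\oplus0$. The homomorphism
$$H\to G_0,\qquad h\mapsto\big(h\,z(\chi(h)^q),\ \chi(h)^q\big),$$
has inverse $(h,t)\mapsto h\,z(t)^{-1}$ and differential $Z\mapsto(Z,0)$. So $G$ satisfies (a) and (b). Its centre contains $1\times\mu_{1+qd}$, which has $1+qd$ points over $\bar k$.

Now consider any Chevalley supergroup whose even part is isomorphic to $H$. Since $H$ is not semisimple, Kac's list leaves only finitely many possibilities for its complex Lie superalgebra. A central $\bar k$-point lies in the maximal torus and is killed by all even and odd roots. So the number of such points is at most the index of the root lattice in the dual of the coroot lattice. This gives a finite bound independent of $q$. For large $q$, therefore, $G$ is not a Chevalley supergroup. ∎
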